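\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathcal{BS}}
\newcommand{\eps}{\varepsilon}

\title{On the weighted Blaschke--Santal\'o inequality\\
and symmetrization in opposite orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Colesanti, Kolesnikov, Livshyts and Rotem
on the inequality
$$
\int_{\R^n} e^{-\Phi}dx\,
\Bigl(\int_{\R^n} e^{-\frac{1}{p-1}\Phi^*(\nabla V)}dx\Bigr)^{p-1}
\le \Bigl(\int_{\R^n} e^{-V}dx\Bigr)^p
$$
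for even convex functions $\Phi$ and $p$-homogeneous potentials $V$.
We symmetrize both $\Phi$ and $\Phi^*$ along the coordinate axes, taking the axes
in opposite orders. An average over signs shows that the resulting unconditional
functions still satisfy Young's inequality. Thus the reduction to the
unconditional case needs no inequality of Brunn--Minkowski type, and it applies to
two decreasing weights, neither of which has to be log-concave.
\end{abstract}

\section{Introduction}

For an origin-symmetric convex body $K\subset\R^n$ with polar $K^o$, the
Blaschke--Santal\'o inequality \cite{Sa} reads
$$
|K|\,|K^o|\le |B_2^n|^2 .
$$
Proofs by symmetrization are due to Saint Raymond \cite{SR}, Ball \cite{Ball} and
Meyer, Pajor \cite{MP}. Ball also established its analogue for even functions,
\begin{equation}\label{ball}
\int e^{-\Phi}dx\int e^{-\Phi^*}dy\le(2\pi)^n,
\qquad
\Phi^*(y)=\sup_{x}\bigl(\langle x,y\rangle-\Phi(x)\bigr).
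\end{equation}
For extensions and other proofs, see Artstein-Avidan, Klartag, Milman \cite{AKM},
Fradelizi, Meyer \cite{FM}, Lehec \cite{Le1} and the survey \cite{FMZ}.

Colesanti, Kolesnikov, Livshyts and Rotem \cite{CKLR} asked which $p$-homogeneous
convex potentials $V$ can take the place of $|x|^2/2$ in (\ref{ball}), in the sense
that
\begin{equation}\label{main}
\int e^{-\Phi(x)}dx\,
\Bigl(\int e^{-\frac{1}{p-1}\Phi^*(\nabla V(x))}dx\Bigr)^{p-1}
\le\Bigl(\int e^{-V(x)}dx\Bigr)^p .
\end{equation}
Since $V^*(\nabla V)=(p-1)V$, the two sides agree at $\Phi=V$. They showed that
(\ref{main}) can fail, and found the following sufficient conditions. A function is
called \emph{unconditional} if it is even in each variable separately.

\begin{mainthm}[{\cite[Theorem A]{CKLR}}]\label{thmA}
Let $p>1$, and let $V\in C^2(\R^n)$ be strictly convex, unconditional and
$p$-homogeneous. Suppose that
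$W(u)=V\bigl(u_1^{1/p},\dots,u_n^{1/p}\bigr)$ is concave on $[0,\infty)^n$.
\begin{enumerate}
\item Every unconditional proper convex function $\Phi$ satisfies (\ref{main}).
\item If moreover $\det D^2V^*$ is non-increasing in each variable on
$(0,\infty)^n$, then every even proper convex function $\Phi$ satisfies
(\ref{main}).
\end{enumerate}
\end{mainthm}

All these assumptions hold for $V=\|x\|_q^p$ with $p\ge q\ge2$, see \cite{CKLR}.

The first part is a quick consequence of the Pr\'ekopa--Leindler inequality. The
work lies in passing from even to unconditional functions. In \cite{CKLR} this is
done by the method of Meyer and Pajor. One symmetrizes a function in one direction,
proves an inclusion between sections of the epigraphs of the old and new Legendre
transforms, and applies the Pr\'ekopa--Leindler inequality on every hyperplane
section. This is repeated for each of the $n$ coordinates. The same mechanism is
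used for sets by Fradelizi, Meyer, Zvavitch \cite{FMZ} and Milman, Yehudayoff
\cite{MY}. Kolesnikov, Livshyts and Rotem \cite[Section 4]{KLR} recently gave a
condensed form of it for general costs.

We replace all of these sectional estimates by one pointwise inequality. Let $S_i$
denote Steiner symmetrization in the direction of the $i$-th coordinate axis.

\begin{mainthm}\label{thmB}
For every even proper convex function $\Phi$ on $\R^n$,
$$
(S_1S_2\cdots S_n\Phi)^*\le S_n\cdots S_2S_1(\Phi^*).
$$
\end{mainthm}

The proof amounts to computing the mean of a scalar product over $\{-1,1\}^n$.
Once this is done, the only fact about integrals needed for the reduction is that
centering an interval does not decrease its mass under an even decreasing density.
The Pr\'ekopa--Leindler inequality is used just once, for the first part of
Theorem \ref{thmA}.

The argument also gives more. Put $\Omega=(\R\setminus\{0\})^n$. By a
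\emph{decreasing weight} we mean a measurable unconditional function
$\rho\colon\Omega\to[0,\infty)$ which is non-increasing in each variable on
$(0,\infty)^n$. As in \cite{CKLR}, for $\alpha,\beta>0$ let
$$
\bs_{\alpha,\beta,\rho_1,\rho_2}(\Phi)=
\Bigl(\int e^{-\alpha\Phi}\rho_1\,dx\Bigr)^{\frac1\alpha}
\Bigl(\int e^{-\beta\Phi^*}\rho_2\,dy\Bigr)^{\frac1\beta}.
$$

\begin{corollary}\label{reduction}
Let $\Phi$ be an even proper convex function. Then $\Psi=S_1\cdots S_n\Phi$ is
unconditional, proper and convex, and for all decreasing weights $\rho_1,\rho_2$
and all $\alpha,\beta>0$,
$$
\bs_{\alpha,\beta,\rho_1,\rho_2}(\Phi)\le\bs_{\alpha,\beta,\rho_1,\rho_2}(\Psi).
$$
\end{corollary}

The corresponding reduction in \cite[Section 4.3]{CKLR} requires one of the two
weights to be log-concave, because of the estimate on sections.

We have not seen Theorem \ref{thmB} before, but its proof has two antecedents.
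Describing iterated symmetrizations by binary trees of points is a continuous
counterpart of order shattering of set systems, due to Anstee, R\'onyai and Sali
\cite{ARS}. Pairing a forward process with a backward one is the idea of the
stochastic proof of the symmetrized Talagrand inequality by Courtade, Fathi and
Mikulincer \cite{CFM}; see also Lehec \cite{Le2}. They reverse the time of a
Brownian motion, while here the index of a coordinate plays the role of time. The
proof of the first part of Theorem \ref{thmA} is that of \cite{CKLR}, which in turn
follows \cite{FM}, and we include it in full.

\medskip

Standard facts are recalled in Section 2. Section 3 contains the proofs of
Theorem \ref{thmB} and Corollary \ref{reduction}, followed by that of
Theorem \ref{thmA}.

\section{Preliminaries}

Integrals are over $\R^n$ unless a domain is shown, and $0\cdot\infty=0$. Products
and powers of vectors are taken coordinatewise.

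\subsection{Convex functions}

Convex functions take values in $(-\infty,+\infty]$, and are \emph{proper} if they
are finite somewhere. They are Lebesgue measurable, since their sublevel sets are
convex. If $\Phi$ is even, proper and convex, then $\Phi(0)$ is finite,
$\Phi\ge\Phi(0)$ and $\Phi^*\ge-\Phi(0)$. Young's inequality
$\langle x,y\rangle\le\Phi(x)+\Phi^*(y)$ holds by the definition of $\Phi^*$.

\subsection{The change of variables}\label{cov}

Let $V$ be as in Theorem \ref{thmA}. Being strictly convex and superlinear, $V$ has
a gradient which is a bijection of $\R^n$ with inverse $\nabla V^*$
\cite[Theorem 26.6]{Ro}. This bijection commutes with the coordinate reflections,
so it maps $\Omega$ onto itself. As usual,
$$
\rho(y):=\det D^2V^*(y)=1/\det D^2V(\nabla V^*(y)),
$$
and $\rho$ is unconditional. Even if the value $+\infty$ is allowed here, the
hypothesis of Theorem \ref{thmA}(2) excludes it on $\Omega$: otherwise a whole box
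would consist of critical values of $\nabla V$, contrary to Sard's theorem. Under
that hypothesis, therefore, $\rho$ is a decreasing weight, $\nabla V$ is a
diffeomorphism of $\Omega$, and for every Borel function $g\ge0$,
\begin{equation}\label{change}
\int g(\nabla V(x))\,dx=\int g(y)\rho(y)\,dy .
\end{equation}

\subsection{The Pr\'ekopa--Leindler inequality}

Let $0<\lambda<1$ and let $f,g,h\ge0$ be measurable. The Pr\'ekopa--Leindler
inequality \cite{Pr,Lei} says that if
$f(u)^\lambda g(v)^{1-\lambda}\le h(\lambda u+(1-\lambda)v)$ for all $u,v\in\R^n$,
then
\begin{equation}\label{PL}
\Bigl(\int f\Bigr)^{\lambda}\Bigl(\int g\Bigr)^{1-\lambda}\le\int h .
\end{equation}
We use its multiplicative form (cf.\ \cite[Proposition 1]{FM}): the conclusion
(\ref{PL}) also holds if $f,g,h$ are unconditional and
\begin{equation}\label{mult}
f(x)^\lambda g(z)^{1-\lambda}\le h(x^\lambda z^{1-\lambda})
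\qquad\text{for all } x,z\in(0,\infty)^n .
\end{equation}
To see this, apply the first form to $u\mapsto 2^n f(e^u)e^{u_1+\dots+u_n}$, whose
integral is $\int f$, and to the analogous functions built from $g$ and $h$.

\section{Symmetrization}

\subsection{Monotonicity of weighted integrals}

For a convex function $F$ which is bounded from below, the Steiner symmetral can be
defined by
\begin{equation}\label{steiner}
S_iF(x)=\inf_{c\in\R}\ \max_{\eps=\pm1}\
F(x_1,\dots,x_{i-1},\,c+\eps x_i,\,x_{i+1},\dots,x_n).
\end{equation}
The maximum is jointly convex in $(x,c)$, so $S_iF$ is again convex and bounded
from below. The next lemma is classical.

\begin{lemma}\label{mass}
If $\rho$ is a decreasing weight and $\alpha>0$, then
$\int e^{-\alpha F}\rho\,dx\le\int e^{-\alpha S_iF}\rho\,dx$.
\end{lemma}

\begin{proof}
On a line parallel to the $i$-th axis, the set $\{F<s\}$ is an interval $I$. By
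(\ref{steiner}), the set $\{S_iF<s\}$ on this line is $J=\frac12(I-I)$, the centered
interval of the same length. Either $J=\R$, or $I\setminus J$ and $J\setminus I$
have equal length and the values of $\rho$ on the latter are at least those on the
former. In both cases $\int_I\rho\le\int_J\rho$. Now integrate over the lines, and
then over $s\in\R$ against $\alpha e^{-\alpha s}ds$.
\end{proof}

\subsection{Opposite orders: proof of Theorem \ref{thmB}}

Put $\Psi=S_1\cdots S_n\Phi$ and $G=S_n\cdots S_1(\Phi^*)$. Iterating
(\ref{steiner}) gives
\begin{align}
\Psi(x)&=\inf_{c_1}\max_{\eps_1}\ \cdots\ \inf_{c_n}\max_{\eps_n}\
\Phi(c+\eps x),\label{forward}\\
G(y)&=\inf_{d_n}\max_{\eps_n}\ \cdots\ \inf_{d_1}\max_{\eps_1}\
\Phi^*(d+\eps y),\label{backward}
\end{align}
where $c,d\in\R^n$ and $\eps\in\{-1,1\}^n$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $s>\Psi(x)$ and $t>G(y)$ be real numbers. It suffices to show that
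$\langle x,y\rangle<s+t$. Reading (\ref{forward}) and (\ref{backward}) from left to
right, we can choose
$$
c_i=c_i(\eps_1,\dots,\eps_{i-1}),\qquad d_i=d_i(\eps_{i+1},\dots,\eps_n)
$$
so that for every $\eps$ the points $X(\eps)=c(\eps)+\eps x$ and
$Y(\eps)=d(\eps)+\eps y$ satisfy
$$
\Phi(X(\eps))<s,\qquad \Phi^*(Y(\eps))<t .
$$
We may assume that $c$ is odd. Indeed, replacing $c(\eps)$ by
$\frac12(c(\eps)-c(-\eps))$ replaces $X(\eps)$ by the midpoint of $X(\eps)$ and
$-X(-\eps)$, which lies in the symmetric convex set $\{\Phi<s\}$.

Now let $\eps$ be uniformly distributed on $\{-1,1\}^n$. For each $i$, the variables
$c_i$, $\eps_i$, $d_i$ depend on disjoint sets of signs, so they are independent.
The first two have mean zero. Hence, by Young's inequality,
\[
s+t>\E\langle X,Y\rangle
=\sum_{i=1}^n\E\,(c_i+\eps_ix_i)(d_i+\eps_iy_i)
=\sum_{i=1}^n x_iy_i. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{reduction}]
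The function $\Psi$ is convex, and $\Psi(0)\le\Phi(0)<\infty$. It is unconditional,
because changing the sign of $x_i$ in (\ref{forward}) only relabels $\eps_i$.
Lemma \ref{mass}, applied $n$ times to each integral, and Theorem \ref{thmB} give
\[
\int e^{-\alpha\Phi}\rho_1\le\int e^{-\alpha\Psi}\rho_1,
\qquad
\int e^{-\beta\Phi^*}\rho_2\le\int e^{-\beta G}\rho_2
\le\int e^{-\beta\Psi^*}\rho_2. \qedhere
\]
\end{proof}

\subsection{Theorem \ref{thmA}: the unconditional case}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
The function $W$ is concave and $1$-homogeneous, so it lies below its tangent
hyperplanes, and these pass through the origin. That is,
$W(u)\le\langle u,\nabla W(w)\rangle$ for $u,w\in(0,\infty)^n$. Given
$x,z\in(0,\infty)^n$, take $u=xz^{p-1}$ and $w=z^p$. Since
$\nabla V(z)=pz^{p-1}\nabla W(z^p)$, we obtain
$$
pV\bigl(x^{\frac1p}z^{1-\frac1p}\bigr)=pW(xz^{p-1})
\le\langle x,\nabla V(z)\rangle\le\Phi(x)+\Phi^*(\nabla V(z)).
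$$
This is (\ref{mult}) with $\lambda=1/p$ for the functions
$$
f=e^{-\Phi},\qquad g=e^{-\frac1{p-1}\Phi^*(\nabla V)},\qquad h=e^{-V}.
$$
All three are unconditional, since $\Phi$, $\Phi^*$ and $V$ are, and $\nabla V$
commutes with the coordinate reflections. The $p$-th power of (\ref{PL}) is
(\ref{main}).
\end{proof}

\subsection{Theorem \ref{thmA}: the even case}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
By (\ref{change}), the left-hand side of (\ref{main}) equals
$\bs_{1,\frac1{p-1},1,\rho}(\Phi)$, where $\rho=\det D^2V^*$ is a decreasing weight.
By Corollary \ref{reduction}, it does not decrease when $\Phi$ is replaced by the
unconditional function $\Psi$, to which part (1) applies.
\end{proof}

\begin{remark}
The proof of part (1) uses no second derivatives of $V$. It therefore also covers
$V=\|x\|_q^p$ for all $p\ge q>1$.
\end{remark}

\begin{remark}
Theorem \ref{thmB} fails if the same order is used on both sides. In the plane, take
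$$
\Phi(x)=\tfrac12x_1^2+\tfrac12(x_2-x_1)^2,\qquad
\Phi^*(y)=\tfrac12(y_1+y_2)^2+\tfrac12y_2^2 .
$$
Then $S_1S_2\Phi$ and $S_2S_1(\Phi^*)$ both equal $\frac12|\cdot|^2$, so
Theorem \ref{thmB} holds with equality. On the other hand,
$S_1S_2(\Phi^*)(y)=\frac14y_1^2+y_2^2$, which is smaller than $\frac12|y|^2$ at
$y=(1,0)$.
\end{remark}

\end{document}
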